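\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\pl{\partial}
\def\gO{\Omega}
\def\ol{\overline}
\def\ep{\varepsilon}
\def\gl{\lambda}
\def\gd{\delta}
\def\ga{\alpha}
\def\gb{\beta}
\def\go{\omega}
\def\gs{\sigma}
\def\stm{\setminus}
\DeclareMathOperator{\dist}{dist}

\title[Nonlinear Neumann problems on a quadrant]{A crossing criterion for comparison in nonlinear Neumann problems on a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study degenerate elliptic, fully nonlinear equations on a quadrant, with the conditions $u_{x_1}=h_1(u_{x_2})$ and $u_{x_2}=h_2(u_{x_1})$ on its sides. Ishii and Kumagai proved comparison when the $h_i$ are convex, nondecreasing contractions subject to a further geometric hypothesis. We remove that hypothesis, together with convexity, monotonicity and contractivity. For Lipschitz boundary conditions which are oblique at the corner, comparison holds whenever $h_1(h_2(s))-s$ is nonnegative to the left of some point and nonpositive to its right. This criterion is also necessary, provided that $|h_1(h_2(s))-s|$ stays away from zero at infinity. Linear conditions are classified completely. In particular, every reflection matrix with positive diagonal and positive determinant is allowed, including those for which the usual test function does not exist. The proof uses the topology of the plane.
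\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{N}
\left\{\begin{aligned}
&F(D^2u,Du,u,x)=0\ \ \text{ in }\gO,\\
&H_1(Du)=0\ \ \text{ on }\pl_1\gO,\quad H_2(Du)=0\ \ \text{ on }\pl_2\gO,
\end{aligned}\right.
\end{equation}
where $\gO=(0,\infty)^2$, $\pl_i\gO=\{x\in\ol\gO: x_i=0\}$, and
\[
H_1(p)=-p_1+h_1(p_2),\qquad H_2(p)=-p_2+h_2(p_1).
\]
We put $k(s)=h_1(h_2(s))-s$ and consider two hypotheses.
\begin{equation}\tag{A1}\label{A1}
\left\{\ \begin{minipage}{0.8\textwidth}
The $h_i$ are Lipschitz continuous on $\R$, and $h_i'\le\kappa_i$ a.e.\ for some constants $\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2<1$.
\end{minipage}\right.
\end{equation}
\begin{equation}\tag{A2}\label{A2}
\text{There is $a_1\in\R$ such that $(s-a_1)k(s)\le0$ for all $s\in\R$.}
\end{equation}
Hypothesis \eqref{A1} expresses obliqueness at the corner: both $H_i$ decrease in a common inward direction. It allows arbitrarily large negative slopes. For linear $h_i$ it is the completely-$\mathcal S$ condition from the theory of reflected diffusions. Since $k(s)=H_1(s,h_2(s))$, hypothesis \eqref{A2} says that the curve $H_2=0$, run from left to right, passes from $\{H_1\ge0\}$ to $\{H_1\le0\}$ and does not cross back.

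On $F\in C(\bS^2\times\R^2\times\R\times\ol\gO)$, where $\bS^2$ is the space of symmetric $2\times2$ matrices, we impose the same conditions as Ishii and Kumagai \cite{IK}.
\begin{enumerate}
\item[(F1)] For some $\mu>0$, the function $u\mapsto F(X,p,u,x)-\mu u$ is nondecreasing.
\item[(F2)] $|F(X,p,u,x)-F(Y,q,u,x)|\le L_F(|X-Y|+|p-q|)$ for some $L_F>0$.
\item[(F3)] For some continuous nondecreasing $\go$ with $\go(0)=0$, we have
\[
F(Y,p,u,y)-F(X,p,u,x)\le\go\big(\ga|x-y|^2+|x-y|(|p|+1)\big)
\]
whenever $\ga>0$ and
\[
-\ga\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\ga\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
\end{enumerate}
Such an $F$ is degenerate elliptic \cite{CIL}; it may be of first order. Boundary conditions are understood in the viscosity sense of \cite[Section 7]{CIL}. Thus an upper semicontinuous $u$ is a subsolution if, for $x\in\ol\gO$ and $(p,X)\in J^{2,+}u(x)$, at least one of the numbers $F(X,p,u(x),x)$ and $H_i(p)$, with $x_i=0$, is nonpositive. Jets are taken relative to $\ol\gO$, and supersolutions are defined symmetrically.

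For smooth domains, comparison under nonlinear Neumann conditions is due to Ishii \cite{I} and Barles \cite{B}. Dupuis and Ishii \cite{DI90,DI91} treated linear conditions on nonsmooth domains. For $h_i(t)=\gb_it$ their results cover a single direction of reflection and the range $|\gb_1\gb_2|<1$. Biswas, Ishii, Saha and Wang \cite{BISW} derived the analogue of \eqref{N} on an orthant from a queueing control problem, and proved comparison essentially for positively homogeneous $H_i$. The closest work is \cite{IK}. There homogeneity is dropped in dimension two, for convex $h_i$ with $0\le h_i'\le\ga_i<1$ which satisfy an additional condition, called (B3), on the slopes of a family of chords.

Our main result, Theorem \ref{main}, is that \emph{\eqref{A1} and \eqref{A2} imply comparison for every $F$ satisfying \textup{(F1)--(F3)}}. It contains the theorem of \cite{IK}, without (B3), because $h_1\circ h_2$ is a contraction there. It also applies, for example, to any Lipschitz pair with $h_1$ nondecreasing and $h_2$ nonincreasing. Conversely, Theorem \ref{nec} shows that, under \eqref{A1} and
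\begin{equation}\label{nonasym}
\liminf_{|s|\to\infty}|k(s)|>0,
\end{equation}
\emph{comparison for all such $F$ forces \eqref{A2}}. Among the pairs satisfying \eqref{A1}, we leave undecided only those for which $k$ does not change sign and both \eqref{A2} and \eqref{nonasym} fail. For affine $h_i$ there is no exception, and \eqref{A1} need not be assumed (Corollary \ref{linear}).

The proofs in \cite{DI91,BISW,IK} rest on a coercive test function $f\in C^1(\R^2)$ such that, for $i=1,2$,
\begin{equation}\label{sign}
H_i(Df(z))\ge0\ \text{ if }z_i\le0,\qquad H_i(Df(z))\le0\ \text{ if }z_i\ge0.
\end{equation}
Under our hypotheses there may be no such function. Indeed, if $h_i(t)=\gb_it$, then \eqref{sign} gives $f(s,0)\ge f(0,\gb_1s)\ge f(\gb_1\gb_2s,0)$, which excludes coercivity when $\gb_1\gb_2<-1$. In that range there are examples of nonuniqueness for the Skorokhod problem (Mandelbaum; see \cite{Bass}), even with Brownian input \cite{BB}.

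We therefore alter the semisolutions before doubling the variables. If comparison fails, a strict subsolution touches a strict supersolution at the corner. By the maximum principle, oscillations of these functions along $\pl_1\gO$ propagate into $\gO$ along disjoint continua, and in the plane such continua are ordered. This allows us to make both functions monotone along $\pl_1\gO$. Then only half of the graph of $h_1$ matters, and for the truncated boundary condition test functions do exist. Building test functions from convex sets is an idea of \cite{DI91,BISW,IK}. The use of planar continua together with a maximum principle is classical (see \cite{S} for a degenerate equation), and our filling of valleys is modelled on Lebesgue's monotone straightening \cite{L}.

Section 2 collects preliminary facts. Section 3 deals with truncated boundary conditions. In Section 4 we construct an approximate solution $\phi$, which is used in Section 5 to obtain monotonicity. Comparison and existence are proved in Section 6, and the converse in Section 7.

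\section{Some preliminaries}

We assume \eqref{A1}, and let $L\ge1$ be a Lipschitz constant of $h_1$ and $h_2$. Fix $\xi\in(0,\infty)^2$ with $\xi_1-\kappa_1\xi_2\ge1$ and $\xi_2-\kappa_2\xi_1\ge1$, and put $K=2L|\xi|$. Then
\begin{equation}\label{obl}
H_i(p)-K\tau\le H_i(p+\tau\xi)\le H_i(p)-\tau\qquad(\tau\ge0).
\end{equation}
Let $P=\{H_1\le0,\ H_2\le0\}$. For $e\in[0,\infty)^2$ the numbers $\kappa_1e_2-e_1$ and $\kappa_2e_1-e_2$ are not both positive. Hence
\begin{equation}\label{cons}
\min_{i=1,2}H_i(p+e)\le0\qquad(p\in P,\ e\in[0,\infty)^2).
\end{equation}
Under \eqref{A2} both $H_i$ vanish at $a=(a_1,h_2(a_1))$. Replacing $H_i$ by $H_i(\cdot+a)$ leads to the normalized form
\begin{equation}\tag{A3}\label{A3}
h_1(0)=h_2(0)=0,\qquad sk(s)\le0\ \text{ for all }s\in\R.
\end{equation}
For $\tau\ge0$ we set $h_1^\tau(t)=h_1(\max\{t,-\tau\})$, and write $H_1^\tau$ and $P^\tau$ for the objects associated with $(h_1^\tau,h_2)$.

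\begin{lemma}\label{geom}
Assume \eqref{A3}.
\begin{enumerate}
\item[(i)] If $t$ lies between $0$ and $h_2(s)$, then $h_1(t)\le s$ when $s\ge0$, and $h_1(t)\ge s$ when $s\le0$.
\item[(ii)] $t\,(h_2(h_1(t))-t)\le0$ for all $t$.
\item[(iii)] The pair $(h_1^\tau,h_2)$ satisfies \eqref{A1} and \eqref{A3}, and $P^\tau\subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $t=h_2(s')$ with $s'$ between $0$ and $s$. If (ii) fails at $t$, then $t$ is strictly between $0$ and $h_2(s)$, where $s=h_1(t)$. So $t=h_2(s')$ with $s'$ strictly between $0$ and $s$, and $s'k(s')=s'(s-s')>0$, which is impossible.

Exchanging the indices shows that (ii) is equivalent to \eqref{A3} for functions vanishing at $0$. Since (ii) is clearly inherited by $(h_1^\tau,h_2)$, only the inclusion in (iii) remains. Let $(s,t)\in P^\tau$ with $t<-\tau$. Then $h_2(s)\le t<-\tau\le0$. If $s<0$, we have $h_2(s')=-\tau$ for some $s'\in(s,0]$, and $h_1^\tau(t)=h_1(h_2(s'))\ge s'>s$, a contradiction. Hence $s\ge0$, and $h_1(t)\le s$ by (i).
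\end{proof}

From here to the end of Section 5, $F=F(X,p,x)$ is independent of $u$ and satisfies (F2) and (F3). Applying (F3) to the pair $(\ga I,2\ga I)$, we get
\begin{equation}\label{freeze}
F(X,p,x)\ge\inf_{Y\in\bS^2}F(Y,p,0)-\go\big(2\ga|x|^2+|x|(|p|+1)\big)\quad\text{if }X\le\ga I,\ \ga>0.
\end{equation}

An upper semicontinuous $u$ is called a \emph{$c$-subsolution at $x_0$} if
\[
\min\big(\{F(X,p,x)\}\cup\{H_i(p):x_i=0\}\big)\le c\quad\text{for all }(p,X)\in J^{2,+}u(x)
\]
whenever $(x,u(x))$ is sufficiently close to $(x_0,u(x_0))$. A $c$-supersolution at $x_0$ is defined symmetrically. The words ``by symmetry'' will refer to the substitution
\[
u\to-u,\qquad F(X,p,x)\to-F(-X,-p,x),\qquad h_i(t)\to-h_i(-t).
\]
It preserves all our hypotheses and exchanges $c$-subsolutions with $(-c)$-supersolutions.

\begin{lemma}\label{doubling}
Let $u$ be a $c_1$-subsolution at $\hat x$ and $v$ a $c_2$-supersolution at $\hat y$. Suppose that $u(x)-v(y)-f(x-y)$ has a local maximum at $(\hat x,\hat y)$, where $f$ is $C^{1,1}$ and $D^2f\le\ga I$ near $z=\hat x-\hat y$, with $\ga>0$. Put $p=Df(z)$. Suppose that $H_i(p)>c_1$ if $\hat x_i=0$, and $H_i(p)<c_2$ if $\hat y_i=0$. Then
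\[
c_2-c_1\le\go\big(3\ga|z|^2+|z|(|p|+1)\big).
\]
\end{lemma}

\begin{proof}
Replace $f$ by the paraboloid with Hessian $\ga I$ touching it from above at $z$. By \cite[Theorem 3.2]{CIL} there are $(p,X)\in\ol J^{2,+}u(\hat x)$ and $(p,Y)\in\ol J^{2,-}v(\hat y)$ satisfying the matrix inequalities of (F3) with $3\ga$. The assumptions on $H_i(p)$ give $F(X,p,\hat x)\le c_1$ and $F(Y,p,\hat y)\ge c_2$, and (F3) applies.
\end{proof}

The next lemma is a local form of the results of \cite{I,B}.

\begin{lemma}\label{local}
Let $u$ be a $c_1$-subsolution and $v$ a $c_2$-supersolution at $x_0\ne0$, where $c_1<c_2$. Then $u-v$ has no local maximum at $x_0$.
\end{lemma}

\begin{proof}
Suppose it has one. We may assume that $x_0\notin\pl_2\gO$. Subtracting $|x-x_0|^4$ from $u$ and increasing $c_1$ slightly, we make the maximum strict. Fix $c\in(c_1,c_2)$ and let
\[
f(z)=\frac M2z_1^2+\frac12z_2^2+\int_{z_2}^{z_1+z_2}(h_1(t)-c)\,dt.
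\]
Then $Df$ is Lipschitz continuous, $|f_{z_2}-z_1-z_2|\le2L|z_1|$, and
\[
H_1(Df)-c=-Mz_1+h_1(f_{z_2})-h_1(z_1+z_2).
\]
For large $M$ we thus have $H_1(Df)\ge c$ if $z_1\le0$, $H_1(Df)\le c$ if $z_1\ge0$, and $f\ge|z|^2/4-C|z|$. Maximize $u(x)-v(y)-\ga^{-1}f(\ga(x-y))$ near $(x_0,x_0)$. As $\ga\to\infty$, the maximum points satisfy $x,y\to x_0$, $u(x)\to u(x_0)$, $v(y)\to v(x_0)$ and $\ga|x-y|^2\to0$. Lemma \ref{doubling} gives $c_2\le c_1$ in the limit.
\end{proof}

\begin{definition}
Let $c_1<c_2$. A \emph{contact pair with levels $(c_1,c_2)$} consists of a $c_1$-subsolution $u$ at $0$ and a $c_2$-supersolution $v$ at $0$, defined near $0$ in $\ol\gO$, such that $u\le v$ and $u(0)=v(0)=0$. We call $(F,h_1,h_2)$ a \emph{bad triple} if \eqref{A1} and \eqref{A3} hold and there is a contact pair with levels $(-\gd,\gd)$ for some $\gd>0$.
\end{definition}

Our goal is to show that there is no bad triple. Write $D_r=\{x\in\ol\gO:|x|\le r\}$ and $\Sigma_r=\{x\in\ol\gO:|x|=r\}$. By semicontinuity and Lemma \ref{local}, a contact pair satisfies $u<v$ on $D_r\stm\{0\}$ for small $r$. By compactness, for such $r$ and all sufficiently small $\rho>0$,
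\begin{equation}\label{arc}
u(x)<v(y)\quad\text{if }x,y\in D_r,\ \ |x-y|\le\rho,\ \ \{x,y\}\cap\Sigma_r\ne\emptyset.
\end{equation}

\section{Convex test functions}

Let $\mathcal C\subset\R^2$ be a convex body bounded by finitely many $C^2$ arcs of curvature at least $1/R$, and let $f(z)=\max_{p\in\mathcal C}p\cdot z$ be its support function. For $z\ne0$, $Df(z)$ is the unique point of $\pl\mathcal C$ with outer normal $z$. This point is an $R$-Lipschitz function of $\arg z$. Hence $f$ is $C^{1,1}$ away from $0$, and $|D^2f(z)|\le R/|z|$.

\begin{lemma}\label{flam}
Assume \eqref{A3} and $h_1=h_1^\tau$. There are $c_0,C_0>0$, depending only on $L$, such that for every $\gl>C_0\tau$ there is a support function $f_\gl$ which satisfies, for $z\ne0$, both \eqref{sign} and
\[
f_\gl(z)\ge c_0\gl|z|,\qquad|Df_\gl(z)|\le C_0\gl,\qquad|D^2f_\gl(z)|\le C_0\gl/|z|.
\]
\end{lemma}

\begin{proof}
Put $d=1/(8L)$. Replacing $h_i$ by $\gl^{-1}h_i(\gl\,\cdot)$, we may assume that $\gl=1$ and $L\tau\le d/4$. The upper boundary of our body will lie on the graph of
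\[
g_+(s)=1-\frac{(s-h_1(1))^2}{2L^2}.
\]
At a point $(s,t)$ of this parabola,
\[
|h_1(t)-h_1(1)|\le L\min\{1-t,2\}\le L\sqrt{2(1-t)}=|s-h_1(1)|.
\]
So $H_1\le0$ on its right half and $H_1\ge0$ on its left half. If $s=h_1(t)$ with $t\in[0,1]$, then Lemma \ref{geom}(ii) gives
\[
g_+(s)\ge1-\tfrac12(1-t)^2\ge t\ge h_2(s).
\]
Also $g_+\ge1/4>h_2$ on $[-d,d]$. Therefore the component $[s_-,s_+]$ of $\{g_+\ge h_2\}$ containing $0$ contains $h_1(1)$ and $[-d,d]$. Moreover, $|s_\pm|$ are bounded in terms of $L$.

Let $s_0=h_1(-\tau)$, so that $|s_0|\le d/4$. For $s$ between $s_0$ and $s_\pm$ set
\[
g_-(s)=-M+(M+h_2(s_\pm))\Big(\frac{s-s_0}{s_\pm-s_0}\Big)^2.
\]
The graph of $g_-$ lies below the chords joining $(s_0,-M)$ to $(s_\pm,h_2(s_\pm))$. Thus, for large $M$ depending only on $L$, we have $g_-\le h_2$ on $[s_-,s_+]$ and $g_-\le-1$ on $[-d/2,d/2]$.

We claim that $h_1(t)\le s$ if $t=g_-(s)$ and $s\ge s_0$. If $t\le-\tau$, then $h_1(t)=s_0$. Otherwise $s>d/2$. In that case $h_1(t)\le L\tau<s$ for $t\le0$, while Lemma \ref{geom}(i) applies for $t>0$. In the same way, $h_1(g_-(s))\ge s$ for $s\le s_0$.

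The convex body $\{s_-\le s\le s_+,\ g_-(s)\le t\le g_+(s)\}$ contains a disc about $0$. The radius of this disc, the diameter of the body and the curvatures of its arcs are controlled by $L$. We have shown that $H_1\le0$ on the right part of its boundary, $H_1\ge0$ on the left part, $H_2\le0$ on the upper part and $H_2\ge0$ on the lower part. Its support function has the required properties.
\end{proof}

\begin{lemma}\label{lip}
A bad triple with $h_1=h_1^\tau$ for some $\tau\ge0$ has a Lipschitz continuous contact pair with levels $(-\ep,\ep)$ for some $\ep>0$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a contact pair with levels $(-\gd,\gd)$. Below, $C_1$ depends only on $L$. Take a small $m>0$ with $\go(C_1m)\le\gd/2$, and then a small $r$ such that $u\le m$ and $v\ge-m$ on $D_r$. We can arrange that $u$ is a $(-\gd)$-subsolution at each point of $D_r\cap\{u\ge-m\}$, and $v$ a $\gd$-supersolution at each point of $D_r\cap\{v\le m\}$.

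Suppose that $u(x)-v(y)-f_\gl(x-y)$ has a positive maximum over $D_r^2$. At a maximum point, $0<c_0\gl|x-y|\le2m$. For large $\gl$, \eqref{arc} shows that $x,y\notin\Sigma_r$, and Lemma \ref{doubling} yields $2\gd\le\go(C_1m)$, which is false. Hence $u(x)-v(y)\le\ell|x-y|$ on $D_r^2$ for some $\ell$.

Put $\ep=\gd/(2K)$ and $f_\pm(z)=f_\gl(z)\pm\ep\xi\cdot z$, where $\gl$ is now so large that $f_\pm(z)\ge c_0\gl|z|/2\ge\ell|z|$. The functions
\[
\hat u(x)=\max_{y\in D_r}\{u(y)-f_+(y-x)\},\qquad\hat v(x)=\min_{y\in D_r}\{v(y)+f_-(x-y)\}
\]
are Lipschitz continuous and satisfy $u\le\hat u\le\hat v\le v$ on $D_r$.

Let $\varphi\in C^2$ touch $\hat u$ from above at a point $x$ near $0$. If $\hat u(x)=u(x)$, as happens at $x=0$, then $\varphi$ touches $u$ as well. Otherwise a maximizer $y$ satisfies $y\ne x$, $u(y)\ge-m$ and $c_0\gl|y-x|\le4m$. In particular $y\notin\Sigma_r$ if $\gl$ is large. Let $p=Df_+(y-x)$. If $x_i=0$, then $H_i(D\varphi(x))\le H_i(p)\le-\ep$ by \eqref{sign} and \eqref{obl}. If $x\in\gO$, note that $H_i(p)\ge-K\ep>-\gd$ whenever $y_i=0$. Lemma \ref{doubling}, applied to $u$ and $\varphi$, then gives
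\[
F(D^2\varphi(x),D\varphi(x),x)\le-\gd+\go(C_1m)\le-\ep.
\]
So $\hat u$ is a $(-\ep)$-subsolution at $0$. By symmetry, $\hat v$ is an $\ep$-supersolution at $0$.
\end{proof}

\begin{proposition}\label{onesided}
There is no bad triple with $h_1=0$ on $(-\infty,0]$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{lip} gives a Lipschitz contact pair $(u,v)$ with levels $(-\gd,\gd)$. Fix $0<\ep<\gd/(17L)$. For $\gl\ge0$ consider the intervals
\[
I_\gl=h_1([0,\gl])\cup[-\gl/L,\gl/L],\qquad J_\gl=[-L^2\gl,\gl].
\]
We have $h_1(J_\gl)\subset I_\gl$ and, by Lemma \ref{geom}(ii), $h_2(I_\gl)\subset J_\gl$. The support function $\gs_\gl$ of $I_\gl\times J_\gl$ satisfies $|\gs_\gl(z)-\gs_{\gl'}(z)|\le2L^2|\gl-\gl'||z|$. For large $\gl$,
\begin{equation}\label{slide}
u(x)-v(y)\le\gs_\gl(x-y)+4\ep|x-y|\quad\text{for all $x,y$ near }0.
\end{equation}
We show that, whenever \eqref{slide} holds, it also holds with $2\ep$ in place of $4\ep$.

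Write $I_\gl\times J_\gl=[s_-,s_+]\times[t_-,t_+]$. Take the convex hull of this rectangle and the four points
\[
(h_1(t_\pm),\,t_\pm\pm\ep),\qquad(s_\pm\pm\ep,\,h_2(s_\pm)).
\]
They are the unique highest, lowest, rightmost and leftmost points of the resulting polygon. This remains true, and convexity is kept, when each edge is replaced by a circular arc of large radius. The support function $f$ of the new body satisfies $\gs_\gl\le f\le\gs_\gl+\sqrt2\,\ep|\cdot|$.

If $z\in\ol\gO\stm\{0\}$, then $p=Df(z)$ lies on the part of the boundary between the highest and the rightmost point. Thus $p_1\ge h_1(t_+)$ and $p_2\ge h_2(s_+)$. Since $p\cdot z\ge\gs_\gl(z)$, either $p_1\in[s_+,s_++\ep]$ or $p_2\in[t_+,t_++\ep]$. In both cases the invariance of the rectangle gives $H_1(p),H_2(p)\le L\ep$. The other quadrants are treated alike, so \eqref{sign} holds up to an error $L\ep$.

For small $r$, and then small $\rho$, maximize
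\begin{equation}\label{bend}
u(x)-v(y)-f(x-y)-4\ep|x-y|^2/\rho
\end{equation}
over $x,y\in D_r$ with $|x-y|\le\rho$. By \eqref{arc} and \eqref{slide}, a positive maximum would be attained with $x,y\notin\Sigma_r$ and $0<|x-y|<\rho$. The quadratic term changes the gradient by at most $8\ep$, so the total error in \eqref{sign} is at most $17L\ep<\gd$. Lemma \ref{doubling} would give $2\gd\le\go(C\rho)$ with $C$ independent of $\rho$. Hence \eqref{bend} is nonpositive for small $\rho$, which proves the improvement.

We can therefore lower $\gl$ in steps of size $\ep/L^2$, and \eqref{slide} holds for $\gl=0$. Now consider \eqref{bend} with $f=0$. Its maximum is either positive or attained at $(0,0)$. Since $H_i(0)=0$, Lemma \ref{doubling} applies in both cases and gives $2\gd\le\go(C\rho)$, a contradiction.
\end{proof}

\section{Auxiliary function $\phi$}

We call $(c,t)\in\R^2$ \emph{admissible} if there are $(X^\pm,p^\pm)\in\bS^2\times\R^2$ with $p_2^\pm=t$ and
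\[
\max\{F(X^-,p^-,0),H_1(p^-)\}<c<\min\{F(X^+,p^+,0),H_1(p^+)\}.
\]
The admissible points form an open set.

\begin{proposition}\label{filler}
Let $(c,t)$ be admissible and $\ep>0$. There are a Lipschitz function $\phi$ near $0$ in $\ol\gO$, with $\phi(0)=0$, and sets $Z^+,Z^-$, one equal to $\{0\}$ and the other to $\pl_2\gO$, such that near $0$:
\begin{enumerate}
\item[(i)] $\phi$ is a $(c-\ep)$-supersolution at each point outside $Z^+$, and a $(c+\ep)$-subsolution at each point outside $Z^-$;
\item[(ii)] $|\frac d{ds}\phi(0,s)-t|\le\ep$ a.e.
\end{enumerate}
\end{proposition}

The proof uses a regularization of operators on $\mathbb H=\{x\in\R^2:x_1\ge0\}$.

\begin{lemma}\label{reg}
Let $E\in C(\bS^2\times\R^2\times\mathbb H)$ take values in $[-1,0]$ and satisfy \textup{(F2)} and \textup{(F3)}. For each $\eta>0$ there is a continuous $\widetilde E$, with $E\le\widetilde E\le\min\{E+\eta,0\}$, which satisfies \textup{(F2)} and satisfies \textup{(F3)} with a linear modulus.
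\end{lemma}

\begin{proof}
Let $d(X,x;Y,y)$ be the infimum of $\ga|x-y|^2+\gs$ over all $\ga>0$ and $\gs\ge0$ such that
\begin{equation}\label{forms}
X\zeta\cdot\zeta-Y\zeta'\cdot\zeta'\le\ga|\zeta-\zeta'|^2+\gs\max\{|\zeta|^2,|\zeta'|^2\}\qquad(\zeta,\zeta'\in\R^2).
\end{equation}
Young's inequality gives $d(X,x;Y,y)\le|X-Y|+2|Y||x-y|$. Moreover, $d$ satisfies the triangle inequality. To see this, add two inequalities \eqref{forms}, with parameters $(\ga,\gs)$ and $(\ga',\gs')$, and choose the intermediate vector optimally on the segment joining the outer ones. We obtain \eqref{forms} with parameters $\ga''=(1/\ga+1/\ga')^{-1}$ and $\gs+\gs'$, and $\ga''|x-z|^2\le\ga|x-y|^2+\ga'|y-z|^2$.

Assume \eqref{forms} and define $X',Y'\in\bS^2$ by
\begin{align*}
X'\zeta\cdot\zeta&=\sup_{e\in\R^2}\{(X-\gs I)e\cdot e-4\ga|e-\zeta|^2\},\\
Y'\zeta\cdot\zeta&=\inf_{e\in\R^2}\{(Y+\gs I)e\cdot e+4\ga|e-\zeta|^2\}.
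\end{align*}
Then $X'\ge X-\gs I$ and $Y'\le Y+\gs I$. Since $|e-e'|^2\le4|e-\zeta|^2+4|e'-\zeta'|^2+2|\zeta-\zeta'|^2$, the pair $(X',Y')$ satisfies the matrix inequalities of (F3) with $4\ga$. Put $d_p=d+|x-y|(|p|+1)$. Ellipticity, (F2), (F3) and the boundedness of $E$ give a constant $C$ such that
\[
E(Y,p,y)-E(X,p,x)\le\eta+Cd_p(X,x;Y,y).
\]
Set $\widetilde E(X,p,x)=\sup_{Y,y}\{E(Y,p,y)-Cd_p(X,x;Y,y)\}$. It obeys the stated bounds, and
\[
\widetilde E(Y,p,y)-\widetilde E(X,p,x)\le Cd_p(X,x;Y,y).
\]
This gives (F3) with a linear modulus, Lipschitz continuity in $X$ and continuity in $x$. Only points with $C|x-y|\le1$ matter in the supremum, so $\widetilde E$ is Lipschitz continuous in $p$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filler}]
Let $p^0=(h_1(t)-c,t)$, so that $H_1(p^0)=c$. Our $\phi$ will coincide with a quadratic polynomial near $\pl_2\gO\stm\{0\}$. On that set, close to $0$, we then have either $H_2(D\phi)\le c+\ep$ throughout or $H_2(D\phi)\ge c-\ep$ throughout. We take $Z^-=\{0\}$ in the first case and $Z^+=\{0\}$ otherwise.

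If $|F(A,p^0,0)-c|<\ep$ for some $A\in\bS^2$, we may take $\phi=p^0\cdot x+\frac12Ax\cdot x$. If not, by symmetry we may assume that $F(\cdot,p^0,0)\ge c+\ep$. The function
\[
G(s)=\inf_{X\in\bS^2}F(X,p^0+(s,0),0)
\]
is then finite and Lipschitz continuous, and $G(0)>c$. By admissibility there is a first $b>0$ with $G(b)=c$. (This choice is inspired by the effective boundary conditions of \cite{IM,IN}.) Fix a small $\eta>0$ and a matrix $A$ with $c\le F(A,p^0+(b,0),0)<c+\eta$. We look for $\phi$ in the form
\[
\phi(x)=p^0\cdot x+\tfrac12Ax\cdot x+w(x).
\]

{\sc Barriers.} Choose $\theta>0$ with $L_Fb\theta\le\eta/2$, and define on $\mathbb H$
\[
\ol w(x)=bx_1+\frac b{2\theta|x_2|}(\theta|x_2|-x_1)_+^2,
\]
the last term being $0$ if $x_2=0$. Away from $0$ we have $0\le\ol w_{x_1}\le b$, $|\ol w_{x_2}|\le b\theta$ and $|D^2\ol w|\le C/|x|$, and $\ol w_{x_1}=0$ on $\pl\mathbb H$. Let $\Pi$ be the nearest point projection onto $D_r$, and put
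\[
E(X,q,x)=\max\big\{-1,\,\min\{0,\,F(A+X,p^0+q,\Pi x)-c+\eta\}\big\}.
\]
Recall that $G\ge c$ on $[0,b]$ and $|\Pi x|\le\min\{|x|,r\}$. By \eqref{freeze}, we can fix $r$ so small that $E=0$ on all subjets of $\ol w$ at interior points. A subjet $(q,X)$ at $0$ has $q_1\le b$ and $|q_2|\le b\theta$, so either $q_1\le0$ or $E(X,q,0)=0$. With $\widetilde E$ from Lemma \ref{reg}, it follows that, for any $\Lambda\ge1$, $\ol w$ is a supersolution of
\begin{equation}\label{aux}
\Lambda(w-bx_1)+\widetilde E(D^2w,Dw,x)=0\ \text{ for }x_1>0,\qquad-w_{x_1}=0\ \text{ for }x_1=0.
\end{equation}
Another supersolution is $bx_1+1+be^{-x_1}$, and $bx_1$ is a subsolution. Perron's method \cite{CIL} gives $w$ with
\[
bx_1\le w\le\min\{\ol w,\,bx_1+1+be^{-x_1}\},
\]
whose envelopes $w^*$ and $w_*$ are a subsolution and a supersolution of \eqref{aux}. In particular, $w=bx_1$ where $x_1\ge\theta|x_2|$.

{\sc A Lipschitz bound.} Let $N(z)=(4b^2z_1^2+\eta^2z_2^2)^{1/2}$. We claim that $w^*(x)-w_*(y)\le N(x-y)$ if $\Lambda$ is large. Suppose instead that the supremum of the difference of the two sides is $2m>0$. With $\chi(x)=(1+|x|^2)^{1/2}+e^{-x_1}$, maximize
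\[
w^*(x)-w_*(y)-(N(x-y)^2+\gamma^2)^{1/2}-\gamma\chi(x)-\gamma\chi(y).
\]
For small $\gamma>0$ the maximum exceeds $m$. The Neumann inequalities fail at a maximum point, because $\chi_{x_1}=-1$ on $\pl\mathbb H$. Arguing as in Lemma \ref{doubling} and using the linear modulus, we obtain
\[
\Lambda\big(m+\tfrac12N(x-y)\big)\le C|x-y|+C\gamma,
\]
with $C$ independent of $\Lambda$ and $\gamma$. This is impossible for large $\Lambda$ and small $\gamma$. We fix such a $\Lambda$. Then $w$ is Lipschitz continuous and $|w_{x_2}|\le\eta$.

{\sc Conclusion.} Consider points $x\in D_r$ so close to $0$ that $\Lambda(w-bx_1)\le\eta$. By \eqref{aux}, a subjet $(q,X)$ of $w$ at $x$ satisfies either $F(A+X,p^0+q,x)\ge c-3\eta$, or else $x_1=0$, $q_1\le0$ and $|q_2|\le\eta$. A superjet satisfies either $F(A+X,p^0+q,x)\le c+2\eta$, or else $x_1=0$, $q_1\ge0$ and $|q_2|\le\eta$. Indeed, this follows from \eqref{aux} where $w>bx_1$, and elsewhere a superjet of $w$ is a superjet of $bx_1$. Since $Ax\to0$ as $x\to0$, properties (i) and (ii) hold if $\eta$ was chosen small enough.
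\end{proof}

\section{Monotonicity along an axis}

Let $(u,v)$ be a contact pair with levels $(c_1,c_2)$. Let $\phi$ be given by Proposition \ref{filler}, where $c_1<c-\ep<c+\ep<c_2$. For a small $m_0>0$ set
\[
U=\max\{u-\phi,-m_0\},\qquad V=\min\{v-\phi,m_0\}.
\]
We work in $D=D_r$, with $r$ small, and write $\Sigma=\Sigma_r$. Then $U<V$ on $D\stm\{0\}$. Moreover, for every $m\in\R$,
\begin{equation}\label{MP}
\left\{\begin{aligned}
&\text{each component of }\{U\ge m\}\text{ meets }Z^+\cup\Sigma,\\
&\text{each component of }\{V\le m\}\text{ meets }Z^-\cup\Sigma.
\end{aligned}\right.
\end{equation}
The first assertion is trivial for $m\le-m_0$. For $m>-m_0$, a component missing $Z^+\cup\Sigma$ would lie in a relatively open and closed subset of the compact set $\{U\ge m\}$ which also misses $Z^+\cup\Sigma$. Maximizing $U$ over this subset would give a local maximum of $u-\phi$, against Lemma \ref{local}. The second assertion follows by symmetry.

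By semicontinuity we can fix a function $g$ on $\Sigma$, polynomial in the polar angle, with $U<g<V$ there. The next lemma is where the topology of the plane enters.

\begin{lemma}\label{alt}
There is no sequence of compact connected sets $\Gamma_j\subset D$, with points $(0,s_j),z_j\in\Gamma_j$, such that:
\begin{enumerate}
\item[(a)] $\Gamma_j\cap\Gamma_{j+1}=\emptyset$ and $r>s_j>s_{j+1}>0$ for all $j$;
\item[(b)] $z_j\in Z^+\cup\Sigma$ for odd $j$, and $z_j\in Z^-\cup\Sigma$ for even $j$;
\item[(c)] $g(z_j)>g(z_l)$ if $j$ is odd, $|j-l|=1$ and $z_j,z_l\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the arc $\Sigma\cup(\pl_2\gO\cap D)$ from $(0,r)$ through $(r,0)$ to $0$. Two disjoint continua in a closed disc cannot join interlacing pairs of boundary points. So, by (a), the $z_j$ advance strictly along this arc, and none of them is its endpoint $0$. One of $Z^\pm$ is $\{0\}$. Hence every second $z_j$ lies in $\Sigma$, and then all of them do. Now (c) contradicts the piecewise monotonicity of $g$.
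\end{proof}

\begin{lemma}\label{signlem}
There is either a contact pair $(\tilde u,v)$ with levels $(c+\ep,c_2)$ and $\tilde u\ge\phi$ on $\pl_1\gO$ near $0$, or a contact pair $(u,\tilde v)$ with levels $(c_1,c-\ep)$ and $\tilde v\le\phi$ on $\pl_1\gO$ near $0$.
\end{lemma}

\begin{proof}
For $0<\rho<r$, let $O_\rho$ be the union of the components of $\{U<0\}\cap D_\rho$ that meet $\pl_1\gO$. Suppose that some $O_\rho$ misses $Z^-\cup\{V<0\}$. Put $\tilde u=\phi$ on $O_\rho$ and $\tilde u=u$ on $D_\rho\stm O_\rho$. Then $u\le\tilde u\le v$. The function $\tilde u$ is upper semicontinuous, because $U\ge0$ on the relative boundary of $O_\rho$. Each of its superjets is a superjet of $\phi$ at a point outside $Z^-$, or a superjet of $u$ at a point where $\tilde u=u$. So the first alternative holds.

Suppose that both alternatives fail. Then, for every $\rho$, some path in $\{U<0\}\cap D_\rho$ joins $\pl_1\gO$ to a point $y\in Z^-\cup\{V<0\}$. If $y\notin Z^-$, attach to this path the component of $\{V\le V(y)\}$ containing $y$. By \eqref{MP} we obtain a continuum $\Gamma$ joining $\pl_1\gO\cap D_\rho$ to $Z^-\cup\Sigma$, with
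\[
U<0\ \text{ on }\Gamma,\qquad V<0\ \text{ on }\Gamma\stm D_\rho.
\]
By symmetry, for every $\rho$ there is a continuum $\Gamma'$ joining $\pl_1\gO\cap D_\rho$ to $Z^+\cup\Sigma$, with
\[
V>0\ \text{ on }\Gamma',\qquad U>0\ \text{ on }\Gamma'\stm D_\rho.
\]
None of these sets contains $0$. Choose $\Gamma_j$ of the second kind for odd $j$ and of the first kind for even $j$, with radii $\rho_{j+1}<\dist(0,\Gamma_j)$. The displayed signs show that consecutive sets are disjoint. They also show that $g>0$ on $\Gamma_j\cap\Sigma$ for odd $j$, and $g<0$ there for even $j$. This contradicts Lemma \ref{alt}.
\end{proof}

\begin{lemma}\label{monolem}
There is a contact pair $(\tilde u,v)$ with levels $(c+\ep,c_2)$ such that $\tilde u\ge u$ and $s\mapsto(\tilde u-\phi)(0,s)$ is monotone on some interval $(0,\rho)$.
\end{lemma}

\begin{proof}
Let $W=U$ on $D\stm\Sigma$ and $W=g$ on $\Sigma$. This function is upper semicontinuous, and $U\le W\le V$. Define
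\[
\widetilde U(x)=\inf\Big\{\max_\gamma W:\ \gamma\text{ is a path in $D$ from $x$ to }Z^-\cup\Sigma\Big\}.
\]
The set $\{\widetilde U<m\}$ is the union of the components of $\{W<m\}$ that meet $Z^-\cup\Sigma$. Hence $\widetilde U$ is upper semicontinuous, and \eqref{MP} gives $W\le\widetilde U\le V$. Also $\widetilde U=W$ on $Z^-$. If $\widetilde U(x)>W(x)$, then $W$ stays below a number smaller than $\widetilde U(x)$ on a connected neighborhood of $x$, and so $\widetilde U$ is constant there. As in the preceding proof, $\tilde u=\phi+\widetilde U$ and $v$ form a contact pair with levels $(c+\ep,c_2)$.

Suppose that $\widetilde U(0,\cdot)$ is monotone on no interval $(0,\rho)$. Then it is quasiconcave on none of them. So there are $0<a<s<b$, with $b$ arbitrarily small, and $m\in\R$ such that
\[
\widetilde U(0,s)<m\le\min\{\widetilde U(0,a),\widetilde U(0,b)\}.
\]
We may take $(a,b)$ to be a component of $\{\widetilde U(0,\cdot)<m\}$. Then $\widetilde U$ is not locally constant at $(0,a)$ or $(0,b)$, so $U=\widetilde U\ge m$ at both points. Moreover, a path $\gamma\subset\{W<m\}$ joins $(0,s)$ to $Z^-\cup\Sigma$.

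Choose such data $(a_n,s_n,b_n,m_n,\gamma_n)$ with $b_{n+1}<a_n$, and let $m_n'=\max\{m_n,m_{n+1}\}$. One of the points $(0,b_{n+1})$ and $(0,a_n)$ belongs to $\{U\ge m_n'\}$. Let $\gamma_n'$ be its component in that set. It is disjoint from $\gamma_n$ and $\gamma_{n+1}$, and it meets $Z^+\cup\Sigma$ by \eqref{MP}. Finally, $g>m_n'$ on $\gamma_n'\cap\Sigma$, whereas $g<m_n$ on $\gamma_n\cap\Sigma$. The sequence $\gamma_1',\gamma_2,\gamma_2',\gamma_3,\dots$ contradicts Lemma \ref{alt}.
\end{proof}

\begin{proposition}\label{trunc}
Let $(F,h_1,h_2)$ be a bad triple for which $(0,t)$ is admissible. Then, possibly after applying the symmetry, $(F',h_1^{|t|},h_2)$ is a bad triple for some operator $F'$.
\end{proposition}

\begin{proof}
Take a contact pair $(u,v)$ with levels $(-\gd,\gd)$. Decrease $\gd$ so that $(c,t')$ is admissible whenever $|c|,|t'-t|\le\gd$. Put $\gs=\gd/(2K)$, $\gd'=\gs/(4K)$ and $\ep=\gd'/(8L)$. Let $\phi_1,\phi_2,\phi_3$ be given by Proposition \ref{filler}, with this $\ep$, for the points
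\[
(0,t),\qquad(3\ep,\,t-3\ep),\qquad(\gd-2\ep,\,t-3\ep).
\]
We first apply Lemma \ref{signlem} with $\phi_1$. By symmetry, applied before choosing $\phi_2$ and $\phi_3$, we may assume that the first alternative holds. We then apply Lemma \ref{monolem} with $\phi_2$, and its symmetric version with $\phi_3$. The resulting pair, again denoted by $(u,v)$, has levels $(4\ep,\gd-3\ep)$, and
\[
v(0,s)\ge u(0,s)\ge(t-\ep)s\quad\text{for small }s\ge0.
\]
The functions $(u-\phi_2)(0,s)$ and $(v-\phi_3)(0,s)$ are therefore positive, as well as monotone, for small $s>0$. The first tends to $0$ as $s\to0+$, by upper semicontinuity, so it is nondecreasing up to and including $s=0$. The second is nondecreasing or has a positive limit, possibly infinite. Let $\tau=|t|+4\ep$. We conclude that
\begin{equation}\label{slope}
p_2\ge-\tau
\end{equation}
for all superjets $(p,X)$ of $u$ at $(0,s)$ with $s\ge0$ small, and for all subjets of $v$ at $(0,s)$ with $s>0$ and $s+|v(0,s)|$ small.

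Add $\gs\xi\cdot x$ to both functions and put $F'(X,p,x)=F(X,p-\gs\xi,x)-\gd/2$. By \eqref{obl}, we obtain a contact pair for $(F',h_1,h_2)$ with levels $(-\gs/2,\gs/2)$, and \eqref{slope} persists. Thus we may replace $H_1$ by $H_1^\tau$ in all the required viscosity inequalities, except that for $v$ at the origin.

Let $(p,X)$ be a subjet of $v$ at $0$ with $H_1^\tau(p)<\gd'$ and $H_2(p)<\gd'$. Then $p+\gd'\xi\in P^\tau\subset P$ by Lemma \ref{geom}(iii). So $H_i(p)\le K\gd'<\gs/2$ for $i=1,2$, and hence $F'(X,p,0)\ge\gs/2$. We thus have a contact pair for $(F',h_1^\tau,h_2)$ with levels $(-\gd',\gd')$. Since $|h_1^\tau-h_1^{|t|}|\le4L\ep=\gd'/2$, the assertion follows.
\end{proof}

\section{Comparison principle}

\begin{theorem}\label{main}
Assume \eqref{A1}, \eqref{A2} and \textup{(F1)--(F3)}. Let $u$ be a bounded upper semicontinuous subsolution and $v$ a bounded lower semicontinuous supersolution of \eqref{N}. Then $u\le v$ on $\ol\gO$.
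\end{theorem}

\begin{corollary}\label{exist}
If, moreover, $F(0,0,0,\cdot)$ is bounded, then \eqref{N} has exactly one bounded viscosity solution in $C(\ol\gO)$.
\end{corollary}

\begin{proof}
We argue as in \cite{IK}. By \eqref{cons} and symmetry, classical sub- and supersolutions are viscosity sub- and supersolutions, also at the corner. Let $\chi_0=\xi_1e^{-x_1}+\xi_2e^{-x_2}$. For $C_1>0$, on $\pl_i\gO$ we have $H_i(-C_1D\chi_0)\le h_i(0)-C_1$ and $H_i(C_1D\chi_0)\ge h_i(0)+C_1$. So $\mp(C_1\chi_0+C_2)$ are a subsolution and a supersolution if $C_1$, and then $C_2$, are large. Perron's method \cite{CIL} and Theorem \ref{main} finish the proof.
\end{proof}

The theorem is a consequence of the following fact.

\begin{proposition}\label{nobad}
There is no bad triple.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a contact pair with levels $(-\gd,\gd)$ for a bad triple. We start with an observation. If $v$ is $\ell$-Lipschitz, all its subjets have $p_1\le\ell$. So we may subtract $2L_F(p_1-\ell)_+$ from $F$ and keep the contact pair. After this change, $F(0,(p_1,0),0)\to-\infty$ as $p_1\to\infty$. Likewise, if $u$ is $\ell$-Lipschitz, we may add $2L_F(-p_1-\ell)_+$ to $F$.

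{\sc Step 1.} We find a bad triple for which some $(0,t)$ is admissible. Subtract $\frac\gd2\tanh(\operatorname{tr}X)$ from $F$ and halve $\gd$. Then $F(I,p,0)<F(0,p,0)$ for all $p$. Hence the closed sets
\[
T^\pm=\{t\in\R:\ \pm F(X,p,0)\ge0\text{ whenever }X\in\bS^2,\ p_2=t,\ \pm H_1(p)\le0\}
\]
are disjoint. If $t\notin T^+\cup T^-$, then $(0,t)$ is admissible. Otherwise, by connectedness and symmetry, we may assume that $T^+=\R$, so that
\begin{equation}\label{lower}
F(X,p,0)\ge-L_FH_1(p)_+\quad\text{for all }X,p.
\end{equation}
Let $f_\gl$ be given by Lemma \ref{flam} for $(h_1^0,h_2)$, and put $v_1=f_\gl-\ep\xi\cdot x$. On $\ol\gO\stm\{0\}$ we have $Df_\gl\in P^0\subset P$, so $H_1(Dv_1)\le K\ep$. On $\pl_i\gO\stm\{0\}$ we have $H_i(Df_\gl)=0$, so $H_i(Dv_1)\ge\ep$; for $i=1$ we use here that $\pl f_\gl/\pl x_2>0$ on this axis.

By \eqref{lower} and \eqref{freeze}, there are small $\ep,\theta>0$, independent of $\gl\ge1$, such that $v_1$ is an $\ep$-supersolution at each point of $D_{\theta/\gl}$ for the operator $F+3\gd/4$. For this operator, $u$ is a $(-\gd/4)$-subsolution at $0$. If $\gl$ is large, then $v_1\ge0$, and $v_1\ge c_0\theta/2>u$ on $\Sigma_{\theta/\gl}$. Lemma \ref{local} now gives $u\le v_1$ on $D_{\theta/\gl}$. Thus $(u,v_1)$ is a contact pair for $F+3\gd/4$, and $v_1$ is Lipschitz continuous. This operator is positive at $(0,(p_1,0),0)$ for small $p_1<0$. After the first modification described above, $(0,0)$ is therefore admissible.

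{\sc Step 2.} By Step 1, Proposition \ref{trunc} and Lemma \ref{lip}, some bad triple has a Lipschitz continuous contact pair with levels $(-\ep,\ep)$. After both modifications of its operator, $(0,0)$ is admissible. A second application of Proposition \ref{trunc}, now with $t=0$, yields a bad triple with $h_1=0$ on $(-\infty,0]$. This contradicts Proposition \ref{onesided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sup(u-v)=2m>0$. Let
\[
\chi(x)=\xi_1e^{-x_1}+\xi_2e^{-x_2}+\frac1{2L}(1+|x|^2)^{1/2}.
\]
Its first and second derivatives are bounded on $\ol\gO$. By \eqref{A1}, $H_i(p-\ep D\chi)\le H_i(p)-\ep/2$ on $\pl_i\gO$ for all $p$ and $\ep>0$. Put $u_\ep=u-\ep\chi$ and $v_\ep=v+\ep\chi$. For small $\ep$, the function $u_\ep-v_\ep$ attains its maximum at a point $x_0$ with $u(x_0)-v(x_0)\ge m$. Define
\[
F_0(X,p,x)=F\big(X,p,\tfrac12(u(x_0)+v(x_0)),x\big).
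\]
By (F1), $F_0\le F(\cdot,\cdot,u(x),\cdot)-\mu m/4$ when $u(x)$ is close to $u(x_0)$, and the symmetric inequality holds for $v$. In view of (F2), for small $\ep$ the functions $u_\ep$ and $v_\ep$ are a $(-\ep/2)$-subsolution and an $(\ep/2)$-supersolution at $x_0$ for $F_0$. Lemma \ref{local} shows that $x_0=0$. With $a=(a_1,h_2(a_1))$, the functions
\[
u_\ep-u_\ep(0)-a\cdot x\qquad\text{and}\qquad v_\ep-v_\ep(0)-a\cdot x
\]
form a contact pair with these levels for $F_0(X,p+a,x)$ and $H_i(p+a)$. This contradicts Proposition \ref{nobad}.
\end{proof}

\section{Necessity of the crossing condition}

\begin{theorem}\label{nec}
Assume \eqref{A1}.
\begin{enumerate}
\item[(i)] If $k(s')<0<k(s)$ for some $s'<s$, then there is a first-order $F$ satisfying \textup{(F1)--(F3)} for which \eqref{N} has infinitely many bounded Lipschitz solutions.
\item[(ii)] Under \eqref{nonasym}, the conclusion of Theorem \ref{main} holds for every $F$ satisfying \textup{(F1)--(F3)} if and only if \eqref{A2} holds.
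\end{enumerate}
\end{theorem}

\begin{proof}
We use operators of the form
\[
F(X,p,u,x)=u-u_0(x)+\chi(x)G(p),\qquad\chi(x)=(1-x_1-x_2)_+,
\]
where $u_0$ and $G$ are Lipschitz continuous and $u_0$ is bounded. They satisfy (F1)--(F3).

(i) We have $h_2(s)<h_2(s')$, since otherwise $k(s)-k(s')\le(\kappa_1\kappa_2-1)(s-s')<0$. For small $\ep>0$, the points $q=(s,h_2(s)+\ep)$ and $q'=(s',h_2(s')-\ep)$ satisfy
\begin{equation}\label{inv}
q_1>q_1',\quad q_2<q_2',\quad H_2(q)<0<H_1(q),\quad H_1(q')<0<H_2(q').
\end{equation}
Let $u_0=\max\{q\cdot x,q'\cdot x\}$ for $x_1+x_2\le2$, and let $G$ be the distance to $\{q,q'\}$ in the maximum norm. Take $\rho>0$ so small that $G\ge\rho$ on $P$ and that \eqref{inv} holds for $\bar q=q+(\rho,\rho)$ and $\bar q'=q'+(\rho,\rho)$. We claim that $u_\rho=u_0-\rho\chi$ is a solution. Since
\[
F(X,p,u_\rho(x),x)=\chi(x)(G(p)-\rho),
\]
we need only consider the set $\{\chi>0\}$, where $u_\rho=\max\{\bar q\cdot x,\bar q'\cdot x\}-\rho$.

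Let $(p,X)$ be a superjet. In $\gO$ we have $p\in\{\bar q,\bar q'\}$, so $G(p)\le\rho$. On $\pl_2\gO\stm\{0\}$ we have $H_2(p)\le H_2(\bar q)<0$, and on $\pl_1\gO\stm\{0\}$ we have $H_1(p)\le H_1(\bar q')<0$. At $0$, $p$ dominates the point $(\bar q_1,\bar q_2')\in P$, and \eqref{cons} applies.

Let $(p,X)$ be a subjet. Then $p$ lies on the segment $[\bar q,\bar q']$ in $\gO$, $p_1=\bar q_1$ on $\pl_2\gO\stm\{0\}$, and $p_2=\bar q_2'$ on $\pl_1\gO\stm\{0\}$. In each case $G(p)\ge\rho$. At $0$, either some $H_i(p)$ is positive, or $p\in P$ and $G(p)\ge\rho$. This proves (i).

(ii) Sufficiency is Theorem \ref{main}. Suppose that \eqref{A2} fails and that (i) does not apply. Then $\{k>0\}$ is unbounded above or $\{k<0\}$ is unbounded below. By symmetry and \eqref{nonasym}, we may assume that $k\ge\ep>0$ on some half-line $[s_0,\infty)$. Then $\liminf_{s\to\infty}h_2(s)=-\infty$, for otherwise \eqref{A1} would give $h_1(h_2(s))\le\kappa_1\kappa_2s+C$ for large $s$. Consequently, if $p_1\ge s_0$ and $H_2(p)\ge0$, then $p_2=h_2(s)$ for some $s\ge p_1$, and $H_1(p)\ge k(s)\ge\ep$.

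Take $G=\min\{1,(1-H_1/\ep)_+\}$, and let $u_0=s_0x_1$ for $x_1+x_2\le2$. Define $u=u_0$ on $\pl_2\gO$ and $u=u_0-1$ elsewhere. Its superjets on $\pl_2\gO\cap\{\chi>0\}$ have $p_1\ge s_0$, so they satisfy $H_2(p)<0$ or $G(p)=0$. As $G\le1$, $u$ is a subsolution. Define $v=u_0$ off the origin and $v(0)=-1$. This is a supersolution, because $G\ge0$ and $G=1$ on $P$. However, $u(0)>v(0)$.
\end{proof}

\begin{corollary}\label{linear}
Let $h_i(t)=\gb_it+g_i$ with arbitrary $\gb_i,g_i\in\R$. The conclusions of Theorem \ref{main} and Corollary \ref{exist} hold for every $F$ which satisfies \textup{(F1)--(F3)} and has $F(0,0,0,\cdot)$ bounded if and only if either $\gb_1\gb_2<1$ or $H_1$ is a positive multiple of $H_2$.
\end{corollary}

\begin{proof}
Here $k(s)=(\gb_1\gb_2-1)s+g_1+\gb_1g_2$, so either $k\equiv0$ or \eqref{nonasym} holds. Hypothesis \eqref{A1} holds unless $\gb_1,\gb_2>0$ and $\gb_1\gb_2\ge1$. Outside this range the assertion follows from the preceding results. It remains to show that one of the conclusions fails inside it.

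If $\gb_1\gb_2=1$, then $H_1+\gb_1H_2$ is constant, and by symmetry we may assume it is nonnegative. For $F=u$, the function equal to $-1$ at the origin and to $0$ elsewhere is then a supersolution, while $0$ is a subsolution. So comparison fails.

If $\gb_1\gb_2>1$, choose $e\in(0,\infty)^2$ with $\gb_1e_2>e_1$ and $\gb_2e_1>e_2$, and let $F=u+p_1+p_2$. For any bounded upper semicontinuous $u$, the function $u-Me\cdot x$ attains a maximum when $M>0$. For large $M$, the numbers $H_1(Me)$, $H_2(Me)$ and $u+M(e_1+e_2)$ are all positive. Hence there is no bounded subsolution, and existence fails.
\end{proof}

\end{document}
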